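\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\nb}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\def\mc{\mathbb{C}}
\def\mz{\mathbb{Z}}

\begin{document}
\title{Optimal integrality of Kauffman brackets of trivalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino proved that a ratio of quantum factorials turns the Kauffman bracket of a colored knotted trivalent graph into a Laurent polynomial. We show that this polynomial is divisible by an explicit factor for each vertex, times a global factor. Dividing by the vertex factors gives the best possible normalization built from vertices and edges. We then study the greatest common divisor of the brackets of all the embeddings of a fixed abstract graph. We bound the exponents of its cyclotomic factors, and relate the sharpness of the bound to the non-vanishing of classical spin networks.
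\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G\subset S^3$ be a knotted trivalent graph (KTG) with an orientable framing and an admissible coloring $col$ by half-integers. Its Kauffman bracket $\langle G\rangle$ is a rational function of $q^{1/2}$ (\cite{KL}, \cite{MV}). Put $n_e=2col(e)$, and for a vertex $v$ with colors $a,b,c$ put
$$x_v=b+c-a,\qquad y_v=c+a-b,\qquad z_v=a+b-c.$$
Closed edges are allowed. By convention, a closed edge of color $a$ carries one vertex with colors $(a,a,0)$, whose third leg is omitted. With $[n]=(q^n-q^{-n})/(q-q^{-1})$, Costantino \cite{Co} proved that
\begin{equation}\label{eq:norm}
\nb{G}=\langle G\rangle\,\frac{\prod_e[n_e]!}{\prod_v[x_v]![y_v]![z_v]!}
\end{equation}
belongs to $\mz[q^{\pm1/2}]$ and is divisible by $[n_e+1]$ for each edge $e$. The normalization is due to Garoufalidis and van der Veen \cite{GV1}, who later sharpened the information on the powers of $q$ which occur \cite{GV2}.

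We show that much more can be divided out. The renormalized bracket of the planar theta graph with the colors of $v$ is $\pm\Theta_v$, where
$$\Theta_v=\frac{[x_v+y_v+z_v+1]!}{[x_v]![y_v]![z_v]!}.$$
Up to a power of $q$, this is a product of cyclotomic polynomials $\Phi_d=\Phi_d(q^2)$ with $d\geq2$, each with exponent at most $2$. Let $\kappa_v$ be the product of those with exponent $2$, and $\sigma_v$ the product of those with exponent $1$. Let $\Gamma$ be the abstract colored graph underlying $G$. Our main result is Theorem \ref{teo:main}, which has the following simpler form.

\begin{teo}[Divisibility]\label{teo:intro}
For every colored KTG, $\nb G$ is divisible in $\mz[q^{\pm1/2}]$ by
$$D(\Gamma)=\prod_v\kappa_v\cdot\lcm_v\sigma_v .$$
In particular it is divisible by $\Theta_v$, for every vertex $v$.
\end{teo}

The polynomial $D(\Gamma)$ is a multiple of every $[n_e+1]$. Unlike their least common multiple, it grows with the size of the graph. For instance, if all the edges have the same integer color $n$, then every vertex contributes all the $\Phi_d$ with $n<d\leq(3n+1)/2$.

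Let $g(\Gamma)$ be the greatest common divisor in $\mz[q^{\pm1/2}]$ of the polynomials $\nb G$, as $G$ ranges over all the framed embeddings of $\Gamma$.

\begin{teo}[Optimality]\label{teo:opt}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be a disjoint union of theta graphs and circles, with any admissible coloring in which some edge has color $\frac12$. Then $g(\Gamma)=D(\Gamma)$ up to a unit.
\item Attach an element of $\mathbb{Q}(q^{1/2})^\times$ to each color and to each unordered admissible triple. Let $P(\Gamma)$ be the product of these elements over the non-closed edges and the trivalent vertices of $\Gamma$. If $\nb G/P(\Gamma)\in\mz[q^{\pm1/2}]$ for all $G$, then $\prod_v\kappa_v/P(\Gamma)\in\mz[q^{\pm1/2}]$ for all $\Gamma$.
\end{enumerate}
\end{teo}

So $\nb G/\prod_v\kappa_v$ is the optimal normalization of the kind considered in \cite{Co}. One may ask whether $g(\Gamma)=D(\Gamma)$ for every $\Gamma$. The answer is no: Theorem \ref{teo:main} gives further factors, which depend on how the vertices are joined. Suppose that $\Gamma$ has an edge of color $\frac12$. Then $g(\Gamma)$ divides a product of cyclotomic polynomials (Proposition \ref{prop:large}). Moreover, for each $\Phi_d$ dividing some $\sigma_v$, the exponent in Theorem \ref{teo:main} is exact unless certain classical spin networks all vanish, and in that case it is not exact (Theorem \ref{teo:sharp}). We do not obtain a closed formula for $g(\Gamma)$ in general. Such a formula would have to detect the sporadic zeros of the classical $6j$-symbols (Subsection \ref{sub:comments}).

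Besides \cite{Co}, the closest earlier result is due to Carrega and Martelli \cite{CM}. They proved that the order of $\langle G\rangle$ at $q=\sqrt{-1}$ is at least $\chi(S)-r/2$. Here $S$ is a ribbon surface bounded by the edges of non-integer color, and $r$ counts the vertices where at least two of $x_v,y_v,z_v$ are odd. When all the colors are integers, this is the part of Theorem \ref{teo:intro} which concerns $\Phi_2$. For other colorings that part gives the bound $1-r/2$, and neither bound implies the other. For the planar tetrahedron, divisibility by $\Theta_v$ can be read term by term in the formula of \cite{MV}.

Two ideas are taken from \cite{Co}: estimating the $R$-matrix state-sum in a well chosen basis, and gaining a factor from Schur's lemma. We use a different basis for each root of unity. Other borrowed ideas are credited where they appear.

\subsection{Structure of the paper}
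In Section \ref{sec:kauffman} we write down the operators which compute $\nb G$ and study them near a root of unity. In Section \ref{sec:main} we estimate the order of a vertex and deduce the divisibility results. In Section \ref{sec:opt} we identify the leading terms and produce embeddings which attain the bounds.

\section{Kauffman brackets near a root of unity}\label{sec:kauffman}
\subsection{The elementary operators}\label{sub:operators}
We use the description of the bracket by representations of $U_q(sl_2)$ (\cite[Section 2]{Co}), in the conventions of \cite{Ka}:
$$KE=q^2EK,\qquad \Delta E=E\otimes K+1\otimes E,\qquad \Delta F=F\otimes1+K^{-1}\otimes F.$$
The symbol $\doteq$ denotes equality up to sign and a power of $q^{1/2}$. We write $\qbin nk$ for the balanced binomial and $\binom nk_t\doteq\qbin nk$ for the Gaussian binomial in $t=q^2$.

The module $V_1$ has a basis $X,Y$ of weights $1,-1$, with $EY=X$ and $FX=Y$. The cup is $q^{1/2}X\otimes Y-q^{-1/2}Y\otimes X$. An edge with $n_e=n$ carries $V_n$, the degree $n$ part of the quotient of the tensor algebra of $V_1$ by the relation $YX=qXY$. In the basis $\be_i=X^iY^{n-i}$, with $E^{(k)}=E^k/[k]!$ and $F^{(k)}=F^k/[k]!$,
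$$H\be_i=(2i-n)\be_i,\quad K=q^H,\quad E^{(k)}\be_i=\qbin{n-i}{k}\be_{i+k},\quad F^{(k)}\be_i=\qbin ik\be_{i-k}.$$
A positive crossing is the flip composed with
\begin{equation}\label{eq:R}
q^{H\otimes H/2}\sum_{k\geq0}q^{k(k-1)/2}(q-q^{-1})^k[k]!\;E^{(k)}\otimes F^{(k)}.
\end{equation}
The inverse of \eqref{eq:R} is obtained by replacing $q$ with $q^{-1}$ and exchanging the two factors of the product.

The Jones--Wenzl projector is the quotient map $V_1^{\otimes n}\to V_n$ followed by its equivariant section. Hence a vertex with three upward legs is the image $W$ of three families of nested cups in $V_{n_1}\otimes V_{n_2}\otimes V_{n_3}$, where $(n_1,n_2,n_3)=(y+z,z+x,x+y)$.

\begin{lemma}\label{lem:W}
We have
\begin{equation}\label{eq:W}
W\doteq\sum_{h,k,l}(-q)^{h-k+l}q^{hk+kl+lh}\binom xh_t\binom yk_t\binom zl_t\ \be_{y-k+l}\otimes\be_{z-l+h}\otimes\be_{x-h+k}.
\end{equation}
\end{lemma}
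\begin{proof}
Adding an outer cup applies $q^{-1/2}(P+Q)$, where $P(\xi\otimes\xi')=qX\xi\otimes\xi'Y$ and $Q(\xi\otimes\xi')=-Y\xi\otimes\xi'X$. Since $QP=tPQ$, the $q$-binomial theorem shows that $n$ nested cups give $\sum_i(-q)^i\binom ni_t\be_i\otimes\be_{n-i}$, up to $\doteq$. Use the indices $h$, $y-k$ and $l$ for the three families. The legs then carry the words
$$X^{y-k}Y^kX^lY^{z-l},\qquad X^{z-l}Y^lX^hY^{x-h},\qquad X^{x-h}Y^hX^kY^{y-k},$$
and reordering them produces $q^{kl+lh+hk}$.
\end{proof}

The cap $\cap_n$ is inverse to the cup, so $\cap_n(\be_i\otimes\be_{n-i})\doteq[i]![n-i]!/[n]!$.

Draw $G$ with the legs of all its vertices pointing upwards, and regard each remaining minimum as a vertex with colors $(a,a,0)$. Such a subdivision does not change \eqref{eq:norm}. Pulling the vertices down and the maxima up, we get
\begin{equation}\label{eq:plat}
\nb G\doteq\varphi(w),\qquad w=\bigotimes_vw_v,\qquad w_v=\frac{W_v}{[x_v]![y_v]![z_v]!},
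\end{equation}
where $\varphi$ is a braid followed by one renormalized cap $[n_e]!\cap_{n_e}$ for each edge.

\subsection{A basis adapted to a root of unity}
Fix $d\geq2$ and $\alpha\in\mc$ such that $\zeta=\alpha^4$ is a primitive $d$-th root of unity. Put $q^{1/2}=\alpha+\eta^2$ and $\cO=\mc[[\eta]]$, and normalize the valuation by $\ord\eta=\frac12$. On rational functions of $q^{1/2}$, $\ord$ is the order of vanishing at $\alpha$. For an integer $k$ we write $k=dk'+\bar k$ with $0\leq\bar k<d$. Thus $\ord[k]!=k'$.

The \emph{label} of $\be_i\in V_n$ is
$$m(i)=\lfloor i/d\rfloor+\lfloor(n-i)/d\rfloor .$$
It equals $n'$ if $\bar i\leq\bar n$, and $n'-1$ otherwise. The values of $m$ are called the \emph{labels of $n$}. From now on we use the basis
$$\bu_i=\eta^{-m(i)}\be_i,$$
and the order of a vector or a matrix is the least order of its entries. The non-zero entries of a renormalized cap are units of $\cO$, and they pair vectors with the same label.

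A basis vector of a tensor product has a tuple $p$ of labels, its \emph{pattern}. We write $\pi_p$ for the corresponding projector and $|p-\tilde p|$ for the $\ell^1$ distance. An operator is \emph{tame} if its block from $p$ to $\tilde p$ has order at least $|p-\tilde p|/2$, for all $p,\tilde p$. The coefficient of $\eta^{|p-\tilde p|}$ in that block is its \emph{symbol}. Compositions and tensor products of tame operators are tame.

\begin{lemma}\label{lem:tame}
The operators $E^{(k)}$, $F^{(k)}$, $K^{\pm1}$ are tame. So are the crossings, if labels are compared along the strands.
\end{lemma}
\begin{proof}
We have $\ord\qbin{n-i}k-\ord\qbin{i+k}k=m(i)-m(i+k)$. It follows that the entry of $E^{(k)}$ from $\bu_i$ to $\bu_{i+k}$, and that of $F^{(k)}$ from $\bu_{i+k}$ to $\bu_i$, both have order
\begin{equation}\label{eq:entry}
\frac12\left(\ord\qbin{n-i}k+\ord\qbin{i+k}k\right)\geq\frac12|m(i)-m(i+k)|.
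\end{equation}
For the crossings use \eqref{eq:R}.
\end{proof}

\subsection{Reduction at the root of unity}
Modulo $\eta$, the lattice spanned by the $\bu_i$ splits into modules $L_m$, one for each label of $n$. The next lemma is a form of Lusztig's tensor product theorem \cite{Lu}.

\begin{lemma}\label{lem:L}
Let $r=d-1-|n+1-d(m+1)|$. Then $L_m=C_m\otimes R_m$, where:
\begin{enumerate}
\item $E,F,K$ act only on $R_m$, which has a basis indexed by $0,\dots,r$. The operator $E$ raises the index and $F$ lowers it, with non-zero coefficients. The operator $K$ is diagonal with distinct eigenvalues.
\item $E^{(d)}$ acts only on $C_m$, which has a basis indexed by $0,\dots,m$. It raises the index, with non-zero coefficients.
\item Each $\bu_i$ is a multiple of a product of basis vectors, with indices $i'$ and $k$ say, and its weight is $d(2i'-m)+(2k-r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
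The indices with label $m$ are the $i=di'+\bar i$ with $0\leq i'\leq m$ and $\bar i$ in an interval of $r+1$ residues, namely $[0,\bar n]$ or $[\bar n+1,d-1]$. By \eqref{eq:entry}, the entries of $E$ and $F$ which survive modulo $\eta$ are those joining consecutive residues of this interval, and all the entries of $E^{(d)}$ from $\bu_i$ to $\bu_{i+d}$ survive. Let $C_m$ be spanned by the $\bu_i$ with the lowest residue, and identify $L_m=\bigoplus_{k=0}^rE^kC_m$ with $C_m\otimes R_m$. The claims follow, because $F$ kills $C_m$, $K$ is scalar on it, and $E^{(d)}$ preserves it and commutes with $E$.
\end{proof}

On a tensor product of modules $V_{n_j}$, let $\cB$ be the $\cO$-algebra generated by the operators $E_j,F_j,K_j^{\pm1}$ acting on the single factors. Its elements are tame. It contains the $E_j^{(k)}$ and $F_j^{(k)}$ with $k<d$. It also contains the $\pi_p$, since the eigenvalues of $K_j$ modulo $\eta$ separate the residues $\bar i$. The coproduct gives
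\begin{equation}\label{eq:Ed}
E^{(d)}\in\sum_jE_j^{(d)}\prod_{l>j}K_l^d+\cB .
\end{equation}
Here $E_j^{(d)}$ preserves labels, and $K_l^d$ reduces to a sign depending only on $n_l$.

Write $L_p=C_p\otimes R_p$ for the part with pattern $p$. The sum in \eqref{eq:Ed} reduces to an operator $\se=\sum_j\pm E^{(d)}_j$ on $C_p$. With the weights $2i'-m$, the summands of $\se$ make each $C_m$ the irreducible representation of dimension $m+1$ of the Lie algebra $sl_2$. The other term in \eqref{eq:Ed} acts only on $R_p$, and raises the sum of the indices by $d$.

We call a triple of integers \emph{admissible} if it has even sum and satisfies the triangle inequalities.

\begin{lemma}\label{lem:inv}
Consider three factors, and let $C'$ be a quotient of the $sl_2$-module $C_p$. Suppose that a non-zero vector of $C'\otimes R_p$ has weight $0$ and is killed by $E$, $F$ and $E^{(d)}$. Then it has the form $\gamma\otimes\xi$ with $\gamma$ invariant under $sl_2$, and both $p$ and $(r_1,r_2,r_3)$ are admissible.
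\end{lemma}
\begin{proof}
Expand the vector in a weight basis of $C'$, and let $\xi\in R_p$ be a non-zero coefficient. It is killed by $E$ and $F$. It is homogeneous, say with sum of indices $\Sigma$, and $d$ divides $2\Sigma-r_1-r_2-r_3$.

Choose two different legs $j,l$. Since $E\xi=0$, the largest index on the leg $j$ which occurs in $\xi$ is $r_j$. The part of $\xi$ with that index is killed by the terms of $F$ which act on the other two legs. So the smallest index on the leg $l$ which occurs in this part is $0$. Hence $\xi$ has a non-zero coefficient with the indices $r_j$, $0$, $\Sigma-r_j$.

This shows that $\xi$ is determined by $\Sigma$ up to a scalar, and that $r_j\leq\Sigma\leq r_j+r_k$ for all $j\neq k$. It follows that $|2\Sigma-r_1-r_2-r_3|\leq r_1<d$. So $2\Sigma=r_1+r_2+r_3$, and $(r_1,r_2,r_3)$ is admissible. Our vector is therefore $\gamma\otimes\xi$ with $\gamma$ of weight $0$. The two terms of \eqref{eq:Ed} send it to vectors with different sums of indices in $R_p$, so $\se\gamma=0$. Thus $\gamma$ is invariant, and $p$ is admissible.
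\end{proof}

\section{Integrality}\label{sec:main}
We keep $d$ and $\alpha$ fixed.

\begin{defi}[Types and roundings]\label{def:type}
The \emph{type} of a vertex is
$$\ord\Theta_v=\lfloor(\bar x+\bar y+\bar z+1)/d\rfloor\in\{0,1,2\}.$$
Let $N_1$ and $N_2$ be the numbers of vertices of types $1$ and $2$. The \emph{base pattern} of a vertex is $p^0=(y'+z',z'+x',x'+y')$. At a vertex of type $1$, the only \emph{allowed} pattern is $p^0$. At the other vertices, all the admissible patterns are allowed.

A \emph{rounding} of $\Gamma$ is a choice of an allowed pattern at each vertex. Its \emph{defects} are the edges whose two ends receive different labels. We denote by $\mu$ the least number of defects of a rounding.
\end{defi}

In type $0$ we have $p^0_j=n_j'$ for all $j$, and in type $2$ we have $p^0_j=n_j'-1$ for all $j$. If $d$ divides some $n_j+1$, the type is $1$. At a vertex with colors $(a,a,0)$ the allowed patterns are the $(m,m,0)$, with $m$ any label. So subdividing an edge does not change $N_2$, $\min(1,N_1)$ or $\mu$.

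\begin{teo}[Order at a root of unity]\label{teo:main}
For every embedding $G$ of $\Gamma$,
$$\ord\nb G\geq N_2+\min(1,N_1)+\frac\mu2 .$$
\end{teo}

\subsection{The order of a vertex}
Fix a vertex $v$. Put $\varepsilon=1$ if it has type $2$, and $\varepsilon=0$ otherwise. Let $\delta(p)$ be the distance from a pattern $p$ to the set of allowed patterns. Let $\varphi_0$ be the functional which closes $w_v$ into the planar theta graph, using the renormalized mirror vertex and three renormalized caps. Thus $\varphi_0(w_v)=\pm\Theta_v$.

\begin{lemma}\label{lem:allowed}
If $p$ and the associated triple $(r_1,r_2,r_3)$ are both admissible, then $p$ is allowed.
\end{lemma}
\begin{proof}
Only type $1$ needs a proof. Put $s_j=n_j+1-d(p^0_j+1)$, so that $s_1=\bar y+\bar z-d+1$, and so on. Up to sign, the numbers $s_1\pm s_2\pm s_3$ are
$$2(\bar x+\bar y+\bar z)-3d+3,\quad 2\bar x-d+1,\quad 2\bar y-d+1,\quad 2\bar z-d+1.$$
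In type $1$ they lie in $[1-d,d-1]$, so $|s_1|+|s_2|+|s_3|\leq d-1$. Any other pattern with even sum differs from $p^0$ on exactly two legs, say the last two. It then has $r_1=d-1-|s_1|$, $r_2=|s_2|-1$ and $r_3=|s_3|-1$, so $r_2+r_3<r_1$.
\end{proof}

\begin{prop}\label{prop:vertex}
For every pattern, $\ord\pi_pw_v\geq\varepsilon+\delta(p)/2$. Equality holds if $p$ is allowed.
\end{prop}
\begin{proof}
Write $o(p)=\ord\pi_pw_v$.

\emph{Step 1: reduction to the allowed patterns.} Call $p$ extremal if $o(p)$ is finite and $o(\tilde p)+|p-\tilde p|/2>o(p)$ for all $\tilde p\neq p$. The vector $w_v$ is killed by the tame operators $E,F,E^{(d)}$. If $p$ is extremal, the leading coefficient of $\pi_pw_v$ is therefore killed by their reductions, and $p$ is allowed by Lemmas \ref{lem:inv} and \ref{lem:allowed}. If $o(p)$ is finite and $p$ is not extremal, pass to a pattern $\tilde p\ne p$ with $o(\tilde p)\leq o(p)-|p-\tilde p|/2$, and iterate. We end at an extremal $p^*$ with $o(p)\geq o(p^*)+|p-p^*|/2$. So the inequality only has to be proved for allowed $p$.

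\emph{Step 2: the inequality.} Let $W_i\in\mz[q^{\pm1/2}]$ be the coefficient of $\be_{i_1}\otimes\be_{i_2}\otimes\be_{i_3}$ in \eqref{eq:W}, and let $p$ be the pattern of this vector. The corresponding entry of $w_v$ has order
\begin{equation}\label{eq:shift}
\ord W_i+\frac12\sum_j(p_j-p_j^0).
\end{equation}
This settles $p=p^0$ in types $0$ and $1$, and the allowed $p\neq p^0$ in type $2$. In the two remaining cases we must show that $W_i$ vanishes at $\alpha$.

A term of \eqref{eq:W} vanishes at $\alpha$ unless $\bar h\leq\bar x$, $\bar k\leq\bar y$ and $\bar l\leq\bar z$. Call such a triple of integers $(h,k,l)$ regular. For a regular triple contributing to $W_i$, we have
$$i_1=d(y'-k'+l')+(\bar y-\bar k+\bar l),\qquad n_1-i_1=d(z'-l'+k')+(\bar z-\bar l+\bar k),$$
and the last bracket in each formula is non-negative. Hence $p_1\geq p_1^0$, and equality forces $i_1'=y'-k'+l'$. The same holds on the other legs. This settles the allowed $p\neq p^0$ in type $0$, since they admit no regular triple.

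There remains $p=p^0$ in type $2$. Define $\beta_x(h)=(-1)^ht^{h(h-1)/2}\binom xh_t$, so that
$$\sum_h\beta_x(h)T^h=\prod_{s=0}^{x-1}(1-t^sT).$$
The triples contributing to $W_i$ form a line $(h_0,k_0,l_0)+\rho(1,1,1)$, with $\rho\in\mz$. When $\rho$ increases by $1$, the monomial in \eqref{eq:W} is multiplied by $-t^{h+k+l+2}$. Therefore
$$W_i\doteq\sum_{\rho\in\mz}t^{2\rho}\beta_x(h_0+\rho)\beta_y(k_0+\rho)\beta_z(l_0+\rho).$$
At $t=\zeta$ the product formula gives $\beta_x(h)=(-1)^{h'}\binom{x'}{h'}\beta_{\bar x}(\bar h)$. Split the sum according to $\rho$ modulo $d$. In each regular class, $(h',k',l')$ runs over all the integer solutions of
$$y'-k'+l'=i_1',\qquad z'-l'+h'=i_2',\qquad x'-h'+k'=i_3',$$
a set which does not depend on the class. So the value of $W_i$ at $\alpha$ is a multiple of
\begin{equation}\label{eq:char}
\sum_{\rho\bmod d}\zeta^{2\rho}\,\beta_{\bar x}(\overline{h_0+\rho})\,\beta_{\bar y}(\overline{k_0+\rho})\,\beta_{\bar z}(\overline{l_0+\rho}).
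\end{equation}
Now, at $t=\zeta$,
$$\sum_{h\geq0}\beta_{\bar x}(\bar h)T^h=\frac{\prod_{s<\bar x}(1-\zeta^sT)}{1-T^d}=\prod_{s=\bar x}^{d-1}\frac1{1-\zeta^sT}.$$
Thus $h\mapsto\beta_{\bar x}(\bar h)$ is a combination of the characters $\zeta^{sh}$ with $\bar x\leq s\leq d-1$. The summand of \eqref{eq:char} is then a combination of the characters $\zeta^{s\rho}$ with $\bar x+\bar y+\bar z+2\leq s\leq3d-1$. In type $2$ this range lies in $[2d+1,3d-1]$. All these characters are non-trivial, and \eqref{eq:char} vanishes.

\emph{Step 3: equality in type $1$.} By Step 1 and \eqref{eq:shift}, $\ord w_v=o(p^0)$ is a non-negative integer. By the half-twist formula (\cite{MV}, \cite[Section 2.4]{Co}), the mirror vertex is obtained from $w_v$ by a braid, up to a unit. So $\varphi_0$ has the same order as $w_v$. Hence $1=\ord\Theta_v\geq2o(p^0)$, and $o(p^0)=0$.

\emph{Step 4: equality in types $0$ and $2$.} Both $w_v$ and $\varphi_0$ have order at least $\varepsilon$, and $\ord\Theta_v=2\varepsilon$. Let $\theta_p$ be the value of $\varphi_0(\pi_pw_v)/\varphi_0(w_v)$ at $\eta=0$. Then $\sum_p\theta_p=1$, and $\theta_p=0$ unless $o(p)=\varepsilon$. It suffices to show that $\theta_p\neq0$ for allowed $p$.

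By Schur's lemma, inserting an operator $B$ on the first leg multiplies $\varphi_0(w_v)$ by $\tr(KB)/\tr K$. Since $d\nmid n_1+1$, summing geometric series gives, for $j=1$,
\begin{equation}\label{eq:marg}
\sum_{p:\,p_j=m}\theta_p=\begin{cases}m+1&\text{if }m=n_j',\\-(m+1)&\text{if }m=n_j'-1.\end{cases}
\end{equation}
A crossing of two legs preserves the labels modulo $\eta$, and takes invariant vectors and functionals to invariant ones. So the $\theta_p$ do not depend on the order of the legs, and \eqref{eq:marg} holds for every $j$. Two different patterns with even sum agree on exactly one leg. Adding \eqref{eq:marg} over the three legs, we get for allowed $p$
$$2\theta_p+1=\pm(p_1+1)\pm(p_2+1)\pm(p_3+1),$$
with the signs of \eqref{eq:marg}. Up to permuting the legs, $2\theta_p$ equals $p_1+p_2+p_3+2$ or $p_1-p_2-p_3-2$ in type $0$. It equals $-p_1-p_2-p_3-4$ or $p_1+p_2-p_3=2z'+2$ in type $2$. None of these is zero.
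\end{proof}

\subsection{Proof of the divisibility theorems}
\begin{proof}[Proof of Theorem \ref{teo:main}]
Use \eqref{eq:plat}. Let $p=(p_v)_v$ be a pattern on all the legs, and let $k(p)$ be the number of edges whose ends have different labels. The braid is tame and the caps pair equal labels, so $\ord\varphi\pi_p\geq k(p)/2$. By Proposition \ref{prop:vertex}, $\ord\pi_pw\geq N_2+\frac12\sum_v\delta(p_v)$. Replacing each $p_v$ by a nearest allowed pattern gives a rounding, so
\begin{equation}\label{eq:count}
k(p)+\sum_v\delta(p_v)\geq\mu .
\end{equation}
Hence $\ord\varphi(w)\geq N_2+\mu/2$, which is the claim if $N_1=0$.

Now let $v$ have type $1$. Inserting all the other vertices into $\varphi$ gives an invariant functional $\varphi_v$ on the three legs of $v$. Such functionals form a line, so
\begin{equation}\label{eq:lambda}
\varphi_v=\lambda\varphi_0,\qquad\nb G\doteq\lambda\Theta_v
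\end{equation}
for a scalar $\lambda$. Since $p^0$ is allowed at $v$, the estimate above shows that $\ord\varphi_v\pi_{p^0}\geq N_2+\mu/2$. Proposition \ref{prop:vertex}, applied to the mirror vertex, gives $\ord\varphi_0\pi_{p^0}=0$. So $\ord\lambda\geq N_2+\mu/2$, and we conclude because $\ord\Theta_v=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:intro}]
By \cite{Co}, $\nb G\in\mz[q^{\pm1/2}]$. The polynomial $D(\Gamma)$ is monic, and its order at a root of $\Phi_d$ is $N_2+\min(1,N_1)$. So it divides $\nb G$ by Theorem \ref{teo:main}.

To see that $\Theta_v$ divides $D(\Gamma)$, we only have to exclude $N_2=1$, $N_1=0$. The sum of $n_1'+n_2'+n_3'$ over all the vertices is even, because each edge is counted twice. A vertex of type $0$ contributes an even number to it, and a vertex of type $2$ an odd number. So $N_2$ is even when $N_1=0$.
\end{proof}

\subsection{Examples}
\begin{example}
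Let $G$ have $N>0$ trivalent vertices and all colors equal to $1$. Then $\Theta_v=[2]^2[3](q^2+q^{-2})$, so $\nb G$ is divisible by $[2]^N[3](q^2+q^{-2})$. The theorem of \cite{Co} gives the factor $[3]$. For the planar tetrahedron the value is $\pm[2]^4[3](q^2+q^{-2})(q^2-1+q^{-2})$.
\end{example}

\begin{example}[A graph with $g(\Gamma)\neq D(\Gamma)$]
Take the theta graphs with $(x,y,z)=(1,2,0)$ and $(3,0,2)$. Let $\Gamma$ be their connected sum along the edges of color $\frac32$, and let $d=3$. All four vertices have type $1$, so $\Phi_3$ divides $D(\Gamma)$ once. Each edge of color $\frac32$ gets the label $0$ at one end and $1$ at the other, so $\mu=2$. Therefore $\Phi_3^2$ divides the bracket of every embedding. The planar embedding has bracket $\pm\Theta\Theta'/[4]$, where $\Theta,\Theta'$ are the two theta symbols, so this exponent is exact.
\end{example}

\section{Optimality}\label{sec:opt}
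A rounding defines a classical spin network. At each vertex take a non-zero $sl_2$-invariant vector $\gamma_{p_v}\in C_{p_v}$. Contract the edges which are not defects with the invariant pairing. Contract each defect with a non-zero equivariant map $C_m\otimes C_{m\pm1}\to\mc^2$. If there are $k$ defects, the result lies in $(\mc^2)^{\otimes k}$ and is well defined up to a non-zero scalar. We call it the \emph{classical evaluation} of the rounding.

Let $\mu^*\in[\mu,\infty]$ be the least number of defects of a rounding with non-zero classical evaluation. Let $\nu_d=\ord g(\Gamma)$, which is the least order of $\nb G$ over all the embeddings.

\begin{teo}[Sharpness]\label{teo:sharp}\leavevmode
\begin{enumerate}
\item If $\mu^*>\mu$, then $\nu_d>N_2+\min(1,N_1)+\mu/2$.
\item If $\Gamma$ has an edge of color $\frac12$, then $\nu_d\leq N_2+1+\mu^*/2$.
\end{enumerate}
In particular, if $\Gamma$ has an edge of color $\frac12$ and $N_1>0$, then the bound of Theorem \ref{teo:main} is attained by some embedding if and only if $\mu^*=\mu$.
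\end{teo}

A rounding extends to any subdivision of $\Gamma$ with the same evaluation and number of defects. Conversely, a rounding of a subdivision with $\mu$ defects has at most one on each original edge, and restricts to a rounding of $\Gamma$ with the same evaluation. So we may again work with the subdivided graph in \eqref{eq:plat}.

\subsection{Leading terms}
For $|m-\tilde m|=1$, let $\Psi\subset\Hom(C_m,C_{\tilde m})$ be the unique two-dimensional $sl_2$-submodule. For $m=\tilde m$, let $\Psi$ consist of the scalars.

\begin{lemma}\label{lem:symbol}
For a single factor $V_n$, the symbols $L_m\to L_{\tilde m}$ of the elements of $\cB$ form exactly the space $\Psi\otimes\Hom(R_m,R_{\tilde m})$.
\end{lemma}
\begin{proof}
For $m=\tilde m$ this follows from Lemma \ref{lem:L}(1). Let $m\neq\tilde m$, so that $d\nmid n+1$ and $r+\tilde r=d-2$. By \eqref{eq:entry}, the symbols of $E$ and $F$ are non-zero. The first is $\psi_E$ tensored with a map from the top vector of $R_m$ to the bottom vector of $R_{\tilde m}$. The second is $\psi_F$ tensored with a map from the bottom vector to the top vector. By Lemma \ref{lem:L}(3), $\psi_E$ has weight $1$ and $\psi_F$ has weight $-1$. In the symbol of a word in $E,F,K^{\pm1}$, exactly one letter changes the label. So it suffices to show that $\psi_E$ and $\psi_F$ span $\Psi$.

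Since $E$ commutes with $E^{(d)}$, we have $[\se,\psi_E]=0$, so $\psi_E\in\Psi$. The commutator $[E^{(d)},F]$ is $E^{(d-1)}$ times a Laurent polynomial in $K$ over $\cO$, so $[\se,\psi_F]\in\mc\psi_E$. As $[\se,\cdot\,]$ is injective on vectors of weight $-1$, we get $\psi_F\in\Psi$.
\end{proof}

For several factors, the symbols of $\cB$ form the tensor product of these spaces.

Let $p$ be a pattern at a vertex $v$. For each allowed $p^*$ at distance $\delta(p)$ from $p$, apply elements of $\Psi$ to the legs of $\gamma_{p^*}$ so as to land in $C_p$. The resulting vectors span an $sl_2$-submodule $S_p\subset C_p$.

\begin{lemma}\label{lem:S}
The coefficient $\hat w_p$ of $\eta^{2\varepsilon+\delta(p)}$ in $\pi_pw_v$ lies in $S_p\otimes R_p$. If $p$ is allowed, it equals $\gamma_p\otimes\xi_p$ with $\xi_p\neq0$.
\end{lemma}
\begin{proof}
The second claim follows from Proposition \ref{prop:vertex} and Lemma \ref{lem:inv}. For the first we use induction on $\delta(p)$. Let $p$ not be allowed, and let $Z$ be one of $E,F,E^{(d)}$. Take the coefficient of $\eta^{2\varepsilon+\delta(p)}$ in $\pi_pZw_v=0$. A pattern $\tilde p\neq p$ contributes only if $\delta(\tilde p)+|p-\tilde p|=\delta(p)$. By \eqref{eq:Ed}, the part of $Z$ which changes labels comes from $\cB$. So this contribution lies in $S_p\otimes R_p$, by induction and Lemma \ref{lem:symbol}. Hence the image of $\hat w_p$ in $(C_p/S_p)\otimes R_p$ is killed by $E,F,E^{(d)}$. It is zero by Lemmas \ref{lem:inv} and \ref{lem:allowed}.
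\end{proof}

\begin{prop}\label{prop:tau}
Let $\tau=\min_{B\in\cB}\ord\varphi(Bw)$. Then
$$N_2+\mu/2\leq\tau\leq N_2+\mu^*/2,$$
and the first inequality is strict if $\mu^*>\mu$.
\end{prop}
\begin{proof}
\emph{Step 1: the reduction of $\varphi$.} In \eqref{eq:R}, the terms with $k\geq d$ have zero symbol, because $\ord[k]!>0$. The sum of the others lies in $\cB$. Let $J$ be the diagonal operator $(-1)^{i'}$ on $C_m$. Since $q^d\equiv\pm1$, Lemma \ref{lem:L}(3) shows that $q^{\pm H\otimes H/2}$ reduces to the tensor product of an operator on the two factors $R$ with one operator on each factor $C$. The latter is $1$ or $J$, and which one it is does not depend on the labels. The reduced cap on $L_m\otimes L_m$ is inverse to the reduced cup. By Lemma \ref{lem:inv} it is the product of a pairing of the factors $C$ and a pairing of the factors $R$.

Call a pattern $p$ matched if $k(p)=0$. On $L_p$ the functional $\varphi$ then reduces to $\varphi^C_p\otimes\varphi^R_p$, where $\varphi_p^R\neq0$ and $\varphi^C_p$ is a product of non-degenerate pairings of weight $0$, one for each edge. Evaluate $\varphi E^{(d)}=0$ on $\gamma\otimes\xi$, with $\gamma$ of weight $-2$ and $\varphi_p^R(\xi)\neq0$. By \eqref{eq:Ed} we get $\varphi^C_p\se=0$. The contributions of the different edges to $\varphi_p^C\se$ have different multi-weights, so each vanishes. Thus all the pairings are $sl_2$-invariant.

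\emph{Step 2: the upper bound.} Let $p$ be a rounding with $k$ defects. Change the label at one end of each defect, to get a matched pattern $\tilde p$. By Step 1, the components of the classical evaluation of $p$ are the numbers
\begin{equation}\label{eq:comp}
\varphi^C_{\tilde p}\Big(\psi_1\cdots\psi_k\bigotimes_v\gamma_{p_v}\Big),
\end{equation}
where $\psi_1,\dots,\psi_k\in\Psi$ act on the changed legs. Suppose that one of them is non-zero. Choose $M:R_p\to R_{\tilde p}$ with $\varphi^R_{\tilde p}(M\bigotimes_v\xi_{p_v})\neq0$. By Lemma \ref{lem:symbol} there is $B=\pi_{\tilde p}B\pi_p\in\cB$ with symbol $\psi_1\cdots\psi_k\otimes M$. Then $\ord\varphi(Bw)=N_2+k/2$.

\emph{Step 3: the lower bound.} Since $B$ is tame, the proof of Theorem \ref{teo:main} gives $\ord\varphi(Bw)\geq N_2+\mu/2$. Expand $\varphi(Bw)$ as a sum over the patterns at each level: below $B$, above $B$, and after each crossing. By \eqref{eq:count}, a summand contributes to the coefficient of $\eta^{2N_2+\mu}$ only if $\sum_v\delta(p_v)$ and the number of changes of label add up to $\mu$. Its contribution is then computed from the $\hat w_{p_v}$ and the symbols.

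By Lemmas \ref{lem:symbol} and \ref{lem:S}, this contribution is a linear combination of contractions of the factors $C$ of the following kind. The vertices carry the vectors $\gamma_{p_v}$ of a rounding. The legs carry the operators $J$ of Step 1, and in total $\mu$ elements of $\Psi$ which change the label. Every rounding has at least $\mu$ defects, so there is one such element on each defect and none elsewhere. As $J\Psi=\Psi J$, we may slide each of them to the bottom of its leg. The contraction then has the form \eqref{eq:comp} for a rounding with $\mu$ defects. If $\mu^*>\mu$, all such numbers vanish.
\end{proof}

\subsection{From operators to embeddings}
We now realize the elements of $\cB$ by auxiliary strands of color $\frac12$, close these strands, and remove them. For the last step we use the trick by which Koberda and Santharoubane \cite{KS} absorb curves into a strand of that color.

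\begin{lemma}\label{lem:absorb}
Suppose that $\Gamma$ has an edge of color $\frac12$. Let $L$ be a link colored by $\frac12$ in the complement of an embedding $G$. Then $\nb{G\cup L}$ is a $\mz[q^{\pm1/2}]$-linear combination of renormalized brackets of embeddings of $\Gamma$.
\end{lemma}
\begin{proof}
Isotope a component of $L$ so that it crosses that edge in a diagram, and apply Kauffman's relation at this crossing. Both smoothings merge the component into the edge, without changing $\Gamma$. Repeat for the other components.
\end{proof}

The next lemma says that the inverse of the meander matrix has at most a simple pole at $\alpha$. We claim no novelty for it; see \cite{Ar} for Smith forms of that matrix. The proof uses the extremal projector of $U_q(sl_2)$ (\cite{KT}).

\begin{lemma}\label{lem:close}
For every invariant vector $\xi\in V_1^{\otimes k}$ there is a planar matching $\omega$ of the $k$ points with $\ord\omega(\xi)\leq\ord\xi+1$.
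\end{lemma}
\begin{proof}
Let $\Pi$ be zero on the non-zero weight spaces, and equal to $\sum_j(-1)^jF^{(j)}E^{(j)}/[j+1]$ in weight $0$. Then $\ord\Pi\geq-1$, and $\Pi$ fixes the invariant vectors. On the zero weight line of $V_{2s}$, with $s>0$, it acts by
$$\frac1{[s]}\sum_j(-1)^j\qbin sj\qbin{s+j}{s-1}.$$
This vanishes by the $q$-binomial theorem, because the last binomial is a combination of the functions $q^{cj}$ with $c=1-s,3-s,\dots,s-1$. So $\Pi$ is the equivariant projection onto the invariants.

Let $f$ be a coordinate functional with $\ord f(\xi)=\ord\xi$. Then $\eta^2f\Pi$ is an invariant functional with entries in $\cO$. The planar matchings form a basis of the invariant functionals. They remain independent modulo $\eta$: the lexicographically first word on which a matching is non-zero has $X$ exactly at the left ends of its arcs, and the value there is a unit. So $\eta^2f\Pi$ is an $\cO$-linear combination of matchings. Evaluating at $\xi$ proves the claim.
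\end{proof}

\begin{prop}\label{prop:realize}
If $\Gamma$ has an edge of color $\frac12$, then $\nu_d\leq\tau+1$.
\end{prop}
\begin{proof}
Let $M$ be the tensor product of all the legs. Consider the tangles $T:M\to V_1^{\otimes k}\otimes M$ in which the legs run straight up and all the other strands have color $\frac12$. Their entries with respect to the basis of $V_1^{\otimes k}$ span an $\cO$-submodule of $\operatorname{End}M$. This submodule is an algebra, as one sees by stacking tangles.

As in \cite{FRT}, this algebra contains the generators of the quantum group. Indeed, let one strand wind once around the first $j$ legs, and bend its lower end upwards. By \eqref{eq:R}, the double braiding with $V_1$ has among its entries
$$K,\qquad q^{-1}(q-q^{-1})E,\qquad(q-q^{-1})KF,$$
acting on the product of these $j$ legs. The element $q-q^{-1}$ is a unit of $\cO$, and $K^{-1}$ is a polynomial in $K$ over $\cO$. By the coproduct formulas and induction on $j$, our algebra contains all the $K_j^{\pm1},E_j,F_j$. So it contains $\cB$.

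Hence for some $T$ the invariant vector $\xi=(\mathrm{Id}\otimes\varphi)Tw\in V_1^{\otimes k}$ has order at most $\tau$. Closing it as in Lemma \ref{lem:close} gives a link $L$ with $\ord\nb{G\cup L}\leq\tau+1$. Now apply Lemma \ref{lem:absorb}.
\end{proof}

\subsection{Proof of the optimality theorems}
\begin{proof}[Proof of Theorem \ref{teo:sharp}]
Part (2) follows from Propositions \ref{prop:tau} and \ref{prop:realize}. For part (1), it is enough by Proposition \ref{prop:tau} to show that $\ord\nb G\geq\tau+\min(1,N_1)$ for every $G$. This is clear if $N_1=0$.

Let $v$ have type $1$, and use \eqref{eq:lambda}. Apply Step 1 of Proposition \ref{prop:tau} to the planar theta graph. It shows that $\varphi_0$ reduces on $L_{p^0}$ to the product of a non-zero $sl_2$-invariant functional on $C_{p^0}$ and a non-zero functional on $R_{p^0}$. The former does not vanish on $\gamma_{p^0}$. By Lemmas \ref{lem:symbol} and \ref{lem:S}, there is $B\in\cB$ acting on the legs of $v$ such that $\varphi_0(Bw_v)$ is a unit. Hence $\ord\lambda=\ord\varphi(Bw)\geq\tau$, and $\ord\nb G\geq\tau+1$.
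\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:opt}]
(1) The bracket of the planar embedding is $\doteq$ a product of polynomials $\Phi_d$ with $d\geq2$. So it suffices to show that $\nu_d\leq N_2+\min(1,N_1)$, for all such $d$ and all $\alpha$. If $N_1=0$, the planar embedding has order $N_2$. If $N_1>0$, choose the base pattern at every vertex. This rounding has no defects. Its classical evaluation is a product of classical theta symbols and dimensions, hence non-zero. So $\mu^*=0$, and Theorem \ref{teo:sharp}(2) applies.

(2) For a triple $(a,b,c)$, let $P_{abc}$ be the value of $P$ on the corresponding theta graph. Apply (1) to $N$ copies of this graph together with one circle of color $\frac12$. We find that $P_{abc}^N$ divides $\kappa_{abc}^{2N}$ times a polynomial independent of $N$. Since $\mz[q^{\pm1/2}]$ is a unique factorization domain and $N$ is arbitrary, $P_{abc}$ divides $\kappa_{abc}^2$. For any $\Gamma$, the product of the $P_{abc}$ over the trivalent vertices is $P(\Gamma)^2$. So $P(\Gamma)^2$ divides $\prod_v\kappa_v^2$, and the claim follows.
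\end{proof}

The other possible factors of $g(\Gamma)$ are excluded by a doubling argument, which is standard in skein theory (compare \cite{BHMV}).

\begin{prop}\label{prop:large}
Suppose that $\Gamma$ has an edge of color $\frac12$. Then $g(\Gamma)$ divides a product of cyclotomic polynomials, and $\nu_d=\min(1,N_1)$ for all $d>\max_en_e$.
\end{prop}
\begin{proof}
Let $\mathfrak p$ be a prime element of $\mz[q^{\pm1/2}]$ which divides neither $q-q^{-1}$, nor any $[n_e+1]!$, nor any $\Theta_v$. We work in the localization at $\mathfrak p$, where the Jones--Wenzl projectors of $\Gamma$ are defined. Take an embedding $G$ and a parallel copy of it, pushed off the framing surface. Expand the copy as a combination of links colored by $\frac12$.

A meridian $\ell$ of color $\frac12$ acts on $V_k$ by $\ell_k=-q^{k+1}-q^{-k-1}$. Around each pair of parallel edges insert
$$\prod_{j=1}^{n_e}\frac{\ell-\ell_{2j}}{\ell_0-\ell_{2j}}.$$
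The denominators $(q-q^{-1})^2[j][j+1]$ are units. This element projects $V_{n_e}\otimes V_{n_e}$ onto $V_0$, so it cuts the pair of edges and contributes a factor $\pm1/[n_e+1]$. What remains is a split union of planar theta graphs, one for each vertex. Thus a combination of brackets $\nb{G\cup L}$ is a unit. By Lemma \ref{lem:absorb}, $\mathfrak p$ does not divide $g(\Gamma)$. This proves the first claim.

For $d>\max_en_e$ all the labels are $0$, so $N_2=\mu=\mu^*=0$. If $N_1>0$, Theorems \ref{teo:main} and \ref{teo:sharp} give $\nu_d=1$. If $N_1=0$, the prime factors of $\Phi_d$ are among the $\mathfrak p$ above, so $\nu_d=0$.
\end{proof}

\subsection{Comments on the exact divisor}\label{sub:comments}
The zeros of classical spin networks cannot be avoided in a description of $g(\Gamma)$.

\begin{cor}
Let $(m_e/2)_e$ be an admissible coloring of an abstract trivalent graph, and let $d\geq3$ be odd. Let $\Gamma$ be the same graph with $n_e=d(m_e+1)-1$, together with a circle of color $\frac12$. Then $\nu_d=1$ if the classical spin network with colors $m_e/2$ is non-zero, and $\nu_d\geq2$ otherwise.
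\end{cor}
\begin{proof}
The new coloring is admissible, and $m_e$ is the only label of $n_e$. All the vertices of the given graph have type $1$. So there is a single rounding, and it has no defects. Apply Theorems \ref{teo:main} and \ref{teo:sharp}.
\end{proof}

For example, the classical tetrahedron with colors $2,2,2$ at one vertex and $\frac32$ on the opposite triangle vanishes: its evaluation is $7!-8!/2^3$. Such sporadic zeros lead to Diophantine problems (see \cite{SR}).

Three points remain open. We do not compute $\nu_d$ when $\mu^*>\mu$. When $N_1=0$ and $\mu^*=0$, our general bounds only give $\nu_d\in\{N_2,N_2+1\}$. Finally, our upper bounds on $\nu_d$ require an edge of color $\frac12$. None of this affects Theorems \ref{teo:intro}, \ref{teo:opt}(2) and \ref{teo:main}, which hold with no restriction on the graph or the colors.

\end{document}
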